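\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-simple conjugate points and the stability of pulse solutions to the Swift--Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck, Jaquette and Pieper proved that a pulse of the quadratic-cubic Swift--Hohenberg equation has as many unstable eigenvalues as conjugate points, provided every conjugate point is simple, and they asked whether this hypothesis always holds. We show that it does not. We construct symmetric pulses with two unstable eigenvalues and only one conjugate point, and also transverse symmetric pulses with a non-simple conjugate point. The construction uses no numerics. We also show that the eigenvalue count holds for every pulse once conjugate points are weighted by multiplicity, and that for generic parameters the hypothesis holds for all pulses with at most two unstable eigenvalues.
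\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}

Localized steady states occur in many models of pattern formation, and only the stable ones are likely to be observed. When the background state is stable, spectral stability is decided by finitely many eigenvalues, so one wants a reliable way to count them. We study this count for the Swift--Hohenberg equation
\begin{equation}\label{eq:SH}
u_t=-(1+\partial_x^2)^2u+f(u),\qquad f(u)=\nu u^2-u^3-\mu u,\qquad \mu>0 .
\end{equation}
A \emph{pulse} is a nonzero stationary solution $\varphi$ that tends to $0$ as $x\to\pm\infty$. It is \emph{symmetric} if it is even about some point.

Beck, Jaquette and Pieper \cite{BJP} used the Maslov index to prove that the unstable eigenvalues of a pulse are equal in number to its conjugate points. Their theorem assumes that all conjugate points are simple, and the computer-assisted program of \cite{BJP2} must verify this for each pulse. In \cite[\S5]{BJP} they propose two ways to dispose of the assumption. One is to prove that it always holds, as their computations suggested. The other is to treat the non-simple crossings. We show that the first is impossible and that the count nevertheless extends to all pulses.

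Counts with multiplicity are known for related problems. On bounded intervals they go back to Edwards \cite{Edwards} and Smale \cite{Smale}. Howard \cite{Howard} proved such a count on $\R$ for operators $\partial_x^4+V(x)$. Curran and Marangell \cite{CM} allow a second order term and partially degenerate crossings, using a different reference plane and assuming a simple kernel. Our unconditional count is of the same kind, and we prove it by the classical domain monotonicity argument \cite{Smale,Uhlenbeck}. These works do not decide whether a pulse of \eqref{eq:SH} can actually have a non-simple conjugate point. That is a question about the nonlinear equation, and answering it is our main contribution.

Our pulses are built from two fronts joined by a long plateau. For pulses near a reversible heteroclinic cycle see \cite{KW}. Degenerate fronts were identified as organizing centers for such pulses in \cite{PCAGK}. Here we must prove that a suitable degenerate front exists. In doing so we use the comparison principle for monotone laps from \cite{PT,vdBV}.

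\subsection{Mathematical Preliminaries}\label{S:prelim}

The linearization of \eqref{eq:SH} about a pulse is the self-adjoint operator
\[
\mathcal L=-\partial_x^4-2\partial_x^2-1+f'(\varphi(x))
\]
with domain $H^4(\R)$. Its essential spectrum is $(-\infty,-\mu]$. Let $\Mor(\mathcal L)$ be the number of its positive eigenvalues, with multiplicity. In the coordinates $q=(\psi,\psi'',\psi'''+2\psi',\psi')$ of \cite{BJP}, the solutions of $\mathcal L\psi=0$ that decay at $-\infty$ form a path of Lagrangian planes $\mathbb E^u_-(x;0)$. The reference plane is $\ell_*^{sand}=\{q_1=q_4=0\}$. Put
\[
m(s)=\dim\big(\mathbb E^u_-(s;0)\cap\ell_*^{sand}\big).
\]
We call $s$ a \emph{conjugate point} if $m(s)>0$. It is \emph{simple} if $m(s)=1$ and \emph{double} if $m(s)=2$. The assumption made in \cite{BJP} is the following.

\begin{hypothesis}\label{hyp}
Every conjugate point of the pulse is simple.
\end{hypothesis}

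We will rescale the stationary equation, so we fix notation for
\begin{equation}\label{eq:ode}
u''''+\beta u''+F'(u)=0,\qquad H=u'u'''-\tfrac12u''^2+\tfrac\beta2u'^2+F(u).
\end{equation}
Here $F$ is a polynomial with $F(0)=0$, and $H$ is the conserved Hamiltonian. Bold letters denote points of phase space, as in $\mathbf u=(u,u',u'',u''')$. A solution with $u'=u'''=0$ at some point is even about that point.

An equilibrium $u_+$ with $F''(u_+)>\beta^2/4$ is a saddle-focus, with exponents $\pm\gamma,\pm\bar\gamma$, where $\gamma=\alpha+i\kappa$ and $\alpha,\kappa>0$. The flow on its stable manifold is analytically linearizable (see for instance \cite{CFL}). Thus each solution tending to $u_+$ as $x\to+\infty$ satisfies
\begin{equation}\label{eq:tail}
u(x)=u_++\re(\zeta e^{-\gamma x})+O(e^{-2\alpha x}),
\end{equation}
is determined by $\zeta\in\C$, and depends analytically on $\zeta$ and the parameters. The same holds on the unstable manifold, with $x$ reversed.

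Let $u$ be a solution that tends to such equilibria at both ends. Define
\[
L=\partial_x^4+\beta\partial_x^2+F''(u),\qquad Q(\psi)=\int_\R\big(\psi''^2-\beta\psi'^2+F''(u)\psi^2\big)\,dx .
\]
Let $E$ be the two-dimensional space of solutions of $L\psi=0$ that decay at $-\infty$. It contains $u'$. For a basis $\psi_1,\psi_2$ of $E$ set
\[
W=\psi_1\psi_2'-\psi_1'\psi_2,\qquad m(s)=\dim\{\psi\in E:\psi(s)=\psi'(s)=0\}.
\]
For a pulse of \eqref{eq:SH} we have $\beta=2$, $F'(u)=u-f(u)$ and $L=-\mathcal L$. The two definitions of $m$ then agree, and $W$ is the determinant computed in \cite[\S4]{BJP}.

\subsection{Statement of Main Results}

The first result removes Hypothesis \ref{hyp} from the main theorem of \cite{BJP}.

\begin{theorem}\label{thm:count}
For all $\mu>0$ and $\nu\in\R$, every pulse of \eqref{eq:SH} satisfies
\[
\Mor(\mathcal L)=\sum_{s\in\R}\dim\big(\mathbb E^u_-(s;0)\cap\ell_*^{sand}\big).
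\]
The simple conjugate points are the zeros of $W$ of order $1$ or $3$, the double ones are the zeros of order $4$, and $W$ has no other zeros.
\end{theorem}

The second shows that the hypothesis can fail, so the multiplicities cannot be omitted.

\begin{theorem}\label{thm:main}
There is a point $(\mu_*,\nu_*)$ with $\mu_*>0$ and $2\nu_*^2=9(1+\mu_*)$ such that each of the following occurs at parameter values arbitrarily close to $(\mu_*,\nu_*)$.
\begin{enumerate}[a)]
\item Equation \eqref{eq:SH} has a symmetric pulse with exactly two unstable eigenvalues, counted with multiplicity, and exactly one conjugate point.
\item Equation \eqref{eq:SH} has a symmetric pulse with a double conjugate point and $\ker\mathcal L=\spn\{\varphi'\}$.
\end{enumerate}
\end{theorem}

Part b) says that the hypothesis fails even among transverse homoclinic orbits. The third result shows that failure is exceptional for pulses of low index, such as those computed in \cite{BJP}.

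\begin{theorem}\label{thm:generic}
Fix $\nu_0\in\R$ and let $\nu=\nu_0\sqrt{1+\mu}$. For all but countably many $\mu>0$, no pulse has a double leftmost conjugate point. For these $\mu$, every pulse with $\Mor(\mathcal L)\le2$ satisfies Hypothesis \ref{hyp}.
\end{theorem}

We prove Theorems \ref{thm:count} and \ref{thm:generic} in \S\ref{S:count}. In \S\ref{S:fold} we show that stable fronts undergo a fold on the curve $2\nu^2=9(1+\mu)$, and in \S\ref{S:pulses} we use this fold to prove Theorem \ref{thm:main}. Open questions are collected in \S\ref{S:future}, and one technical lemma is proved in the appendix.

\section{Counting unstable eigenvalues with multiplicity}\label{S:count}

In this section $u$ is any solution of \eqref{eq:ode} joining saddle-foci, as in \S\ref{S:prelim}.

\subsection{The possible crossings}

\begin{lemma}\label{lem:orders}
If $m(s)=0$ then $W(s)\ne0$. If $m(s)=1$ then $W$ vanishes at $s$ to order $1$ or $3$. If $m(s)=2$ it vanishes to order $4$.
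\end{lemma}

\begin{proof}
Choose a basis of $E$ whose elements vanish at $s$ to distinct orders $0\le i<j\le3$. Then $W$ vanishes to order exactly $i+j-1$, and $m(s)$ is the number of the orders $i,j$ that are at least $2$. The quantity
\[
\psi_1\psi_2'''-\psi_1'\psi_2''+\psi_1''\psi_2'-\psi_1'''\psi_2+\beta W
\]
is constant and tends to $0$ at $-\infty$, so it vanishes at $s$. This excludes $(i,j)=(0,3)$ and $(1,2)$. The remaining pairs $(0,1)$, $(0,2)$, $(1,3)$, $(2,3)$ give the claim.
\end{proof}

\begin{remark}\label{rem:profile}
At a double conjugate point of a pulse we have $\varphi'=\varphi''=0$, because $\varphi'\in E$. Then $H=0$ gives $F(\varphi)=0$ there. So Hypothesis \ref{hyp} holds whenever all critical points of the profile are nondegenerate.
\end{remark}

\subsection{From the half line to the full line}

For $s\in[-\infty,\infty]$ let $X_s=\{\psi\in H^2(\R):\psi(x)=0\text{ for }x>s\}$.

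\begin{proposition}\label{prop:index}
The maximal dimension of a subspace of $X_s$ on which $Q$ is negative definite is $\sum_{t<s}m(t)$. For $s\in\R$, the form $Q$ is coercive on $X_s$ if and only if there is no conjugate point in $(-\infty,s]$.
\end{proposition}

\begin{proof}
Choose a continuous, compactly supported $h\ge0$ with $\inf(F''(u)+h)>\beta^2/4$. By Plancherel's theorem, $\|\psi\|_*^2=Q(\psi)+\int h\psi^2$ defines an equivalent Hilbert norm on $H^2(\R)$. We can write $Q(\psi)=\langle(I-K)\psi,\psi\rangle_*$ with $K\ge0$ compact. Let $P_s$ be the orthogonal projection onto $X_s$ in this inner product.

We have $X_s=\bigcap_{t>s}X_t$, and translation shows that $\bigcup_{t<s}X_t$ is dense in $X_s$. Hence $P_s$ is strongly continuous on $[-\infty,\infty]$, and $P_sKP_s$ is norm continuous. Its eigenvalues $e_1(s)\ge e_2(s)\ge\dots\ge0$ are therefore continuous in $s$. They vanish at $s=-\infty$ and are nondecreasing by the min-max principle.

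The maximal dimension in question is $\#\{j:e_j(s)>1\}$. For finite $t$, the null space of $Q$ on $X_t$ consists of the elements of $E$ with $\psi(t)=\psi'(t)=0$, cut off at $t$. So $m(t)=\#\{j:e_j(t)=1\}$. Conjugate points are isolated by Lemma \ref{lem:orders}, so each $e_j$ takes the value $1$ at most once. Thus $e_j(s)>1$ if and only if $e_j(t)=1$ for exactly one $t<s$. This proves the first claim. Coercivity means $e_1(s)<1$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Since $L=-\mathcal L$ has positive essential spectrum, the min-max principle identifies $\Mor(\mathcal L)$ with the dimension in Proposition \ref{prop:index} for $s=\infty$. The rest is Lemma \ref{lem:orders}.
\end{proof}

\subsection{The leftmost conjugate point}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Put $\varphi(x)=k^2u(kx)$ with $k^4=1+\mu$. Then $u$ solves \eqref{eq:ode} with $\beta=2/k^2\in(0,2)$ and the fixed nonlinearity $F'(u)=u-\nu_0u^2+u^3$. Let $u(x;\zeta,\beta)$, $\zeta\neq0$, parameterize the nonzero solutions that decay at $-\infty$. The map $\Phi(\zeta,\beta)=(u(0),u'(0))$ is real analytic on the open set where it is defined.

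Since the $\zeta$-derivatives of $u$ span $E$, we have $m(0)=2$ exactly on the analytic set $Z=\{D_\zeta\Phi=0\}$. As in Remark \ref{rem:profile}, $\Phi$ maps $Z$ into the finite set $F^{-1}(0)\times\{0\}$. The set $Z\cap\{\partial_\beta\Phi\ne0\}$ is a countable union of connected analytic manifolds. On each of them $\Phi$ is constant, so $\partial_\beta\Phi\,d\beta=0$ and $\beta$ is constant. This set therefore involves only countably many values of $\beta$.

At any other point of $Z$, the function $w=\partial_\beta u$ decays at $-\infty$ and satisfies $Lw=-u''$ and $w(0)=w'(0)=0$. Let $u',\psi$ be a basis of $E$. As $\psi(0)=\psi'(0)=0$, integration by parts gives
\[
\int_{-\infty}^0W=-2\int_{-\infty}^0\psi u''=2\int_{-\infty}^0\psi Lw=0 .
\]
So $W$ has a zero to the left of $0$. This proves the first claim. If $\Mor(\mathcal L)\le2$, then by Theorem \ref{thm:count} a double conjugate point would be the only conjugate point, and the second claim follows.
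\end{proof}

\section{A fold of stable fronts}\label{S:fold}

On the curve $2\nu^2=9(1+\mu)$ the potential has two wells of equal depth. After rescaling (see \eqref{eq:params}) the stationary equation is \eqref{eq:ode} with
\begin{equation}\label{eq:F}
F(u)=\tfrac14u^2(2-u)^2=\tfrac12G(u)^2,\qquad G(u)=\tfrac1{\sqrt2}u(2-u).
\end{equation}
Throughout this section $F$ is given by \eqref{eq:F}. For $0\le\beta<\sqrt8$ the equilibria $0$ and $2$ are saddle-foci in $\{H=0\}$, with $\gamma^4+\beta\gamma^2+2=0$ and $|\gamma|^2=\sqrt2$.

By a \emph{front} we mean a critical point of
\[
\cJ_\beta(u)=\int_{-\infty}^0\Big(\tfrac12u''^2-\tfrac\beta2u'^2+F(u)\Big)dx
\quad\text{on}\quad\mathcal A=\{u\in H^2(-\infty,0):u(0)=1\}.
\]
The natural boundary condition is $u''(0)=0$, so $u(x)=2-u(-x)$ extends a front to a solution joining $0$ to $2$. Since $H=0$ and $F(1)\neq0$, we have $u'(0)\ne0$.

Let $Q_-$ be the second variation of $\cJ_\beta$, defined on $\{\psi\in H^2(-\infty,0):\psi(0)=0\}$. By odd extension it is a compact perturbation of a coercive form. We call a front \emph{stable} if $Q_-\ge0$, and \emph{strictly stable} if $Q_-$ is coercive. Our goal is the following.

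\begin{proposition}\label{prop:fold}
There are $\beta_*\in(0,\sqrt8)$ and an analytic curve of fronts $u_t$ with $\beta=b(t)$, such that $b(0)=\beta_*$ and $t\,b'(t)<0$ for small $t\ne0$. The front $u_*=u_0$ has no conjugate points. The function $\psi_*=\partial_tu_t|_{t=0}$ lies in $\ker L$, is independent of $u_*'$, and satisfies $\int_\R\psi_*u_*''\ne0$.
\end{proposition}

\subsection{Spiralling fronts}

We begin with two facts about monotone laps. The second is a form of the twist property of \cite{vdBV}; see also \cite{PT}.

\begin{lemma}\label{lem:laps}
Let $\beta>0$ and let $u$ be a solution with $H=0$.
\begin{enumerate}[a)]
\item Every interval of length greater than $2\pi/\sqrt\beta$ contains a critical point of $u$.
\item If $a<b<c$ are consecutive critical points and $u''(b)u'''(b)>0$, then $|u(c)-u(b)|>|u(a)-u(b)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Where $u'\ne0$, the equation $H=0$ says that $p=|u'|^{1/2}$ satisfies $p''+\frac\beta4p=-F(u)/(2p^3)\le0$. Apply the Sturm comparison theorem.

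b) On each of the two laps regard $\rho=|u'|^{3/2}$ as a function of $u$. Then $H=0$ becomes
\[
\rho_{uu}=-\tfrac34\beta\rho^{-1/3}-\tfrac32F(u)\rho^{-5/3},
\]
and the right side is increasing in $\rho$. Taylor expansion gives
\[
u'^2=2u''(b)\big(u-u(b)\big)+\tfrac23u''(b)u'''(b)(x-b)^3+O\big((x-b)^4\big).
\]
So $\rho_{[b,c]}-\rho_{[a,b]}$ vanishes at $u(b)$ and is positive nearby. It is convex while positive, so it is still positive at the far end of the common range of the laps. One of the two laps ends there, and it must be $[a,b]$.
\end{proof}

\begin{definition}
A front is \emph{spiralling} if $u'(0)>0$ and, at every critical point in $(-\infty,0)$,
\begin{equation}\label{eq:spiral}
u<2,\qquad uu''<0,\qquad uu'''<0 .
\end{equation}
\end{definition}

This property is open among fronts $(\beta,u)\in[0,\sqrt8)\times\mathcal A$. Indeed, by \eqref{eq:ode}, fronts that are close in $H^2$ are uniformly close in $C^3$, which handles any compact interval. On the local unstable manifold of $0$, the points with $u'=0$ satisfy $u''=-\sqrt2u+O(u^2)$ and $u'''=-2\sqrt2\alpha u+O(u^2)$, which handles the tail.

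At a critical point $x<0$ of a spiralling front, $H=0$ and \eqref{eq:spiral} give $u''=-G(u)\ne0$. Hence
\[
y=\frac{u''+G(u)}{u'}
\]
is smooth on $(-\infty,0]$. Substitution gives $H=u'^2\big(y'+\frac12y^2-G'(u)+\frac\beta2\big)$, and so
\begin{equation}\label{eq:reduced}
u''=yu'-G(u),\qquad y'=-\tfrac12y^2+\sqrt2(1-u)-\tfrac\beta2 .
\end{equation}
At critical points $u'''=yu''$, so $y>0$ there. Also $y(0)>0$.

We note that \emph{any} solution of \eqref{eq:reduced} with $u$ nonconstant has only nondegenerate critical points. For if $u'=u''=0$ at a point, then $G(u)=0$ there, and the first equation forces $u$ to be constant.

\begin{lemma}\label{lem:bounds}
For spiralling fronts, the functions $u$ and $y$ and each of their derivatives are bounded on $(-\infty,0]$, uniformly in the front and in $\beta\in[0,\sqrt8)$.
\end{lemma}

\begin{proof}
The function $v=u-1$ solves $v''''+\beta v''+v^3-v=0$ on $\R$. Multiply by $\chi v$, where $\chi=\operatorname{sech}(x-x_0)$, and integrate. Since $\int\chi vv''''=\int(\chi v''^2+2\chi''vv''-\frac12\chi''''v^2)$, we get
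\[
\int\chi(v''^2+v^4)\le C\int\chi(|vv''|+v^2)\le\tfrac12\int\chi(v''^2+v^4)+C'.
\]
This bounds $v$ in $H^2$ on unit intervals, and the equation then bounds all derivatives.

Now $|y'+\frac12y^2|\le C_0$ with a uniform $C_0$. If $y>2\sqrt{C_0}$ somewhere, then $y$ blows up in finite backward time. If $y<-2\sqrt{C_0}$ somewhere, then $y$ decreases from there on, contradicting $y(0)>0$. So $y$ is bounded, and \eqref{eq:reduced} bounds its derivatives.
\end{proof}

\subsection{Compactness}

Compactness could fail in two ways. The parameter could reach $\sqrt8$, where hyperbolicity is lost, or the tail could develop a long, nearly periodic stretch. We exclude the first with a Lyapunov function for \eqref{eq:reduced}, and the second by showing that each period costs a positive amount of $\cJ_\beta$.

\begin{lemma}\label{lem:compact}
Let $u_n$ be spiralling fronts with $\beta_n\to\beta_*>0$ and $\sup_n\cJ_{\beta_n}(u_n)<\infty$. Then $\beta_*<\sqrt8$, and a subsequence converges in $\mathcal A$ to a spiralling front.
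\end{lemma}

\begin{proof}
By Lemma \ref{lem:laps}, the negative critical points of $u_n$ form a sequence $x_1>x_2>\dots\to-\infty$, in which $|x_1|$ and the gaps are uniformly bounded. Odd indices give negative minima and even indices give positive maxima. Moreover $|u_n(x_{k+2})|<|u_n(x_k)|$. By Lemma \ref{lem:bounds}, any sequence of translates of $(u_n,y_n)$ has a subsequence converging smoothly on compact sets to a solution of \eqref{eq:ode} and \eqref{eq:reduced}.

\medskip\noindent\emph{Step 1: $\beta_*<\sqrt8$.} Differentiating \eqref{eq:reduced} gives
\begin{equation}\label{eq:ypp}
y''=-yy'-\sqrt2u',\qquad y'''=-y'^2+y^2y'+1-(1-u)^2 .
\end{equation}
Put $V=y''-\frac16y^3+\frac\beta2y$. Eliminating $u$ by \eqref{eq:reduced}, we find
\[
V'=1-\tfrac18(y^2+\beta)^2-\tfrac32y'^2 .
\]
At a critical point of $u$ we have $V=y\big(\frac13y^2+\beta-\sqrt2+\sqrt2u\big)$. Hence $V(x_2)>0$ once $\beta_n\ge\sqrt2$.

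Suppose $\beta_*=\sqrt8$, and take a limit $(u,y)$ without translating. Then $u(0)=1$, and $V(\bar x)\ge0$ at some $\bar x\le0$. Also $V'\le-y^2/\sqrt2$. Since $V$ is bounded, $y$ is square integrable. Its derivatives are bounded, so $y$, $y''$ and $V$ tend to $0$ at $-\infty$. Now $V(\bar x)\ge0$ forces $y\equiv0$ on $(-\infty,\bar x]$. By \eqref{eq:reduced}, $u\equiv0$ there and hence everywhere, a contradiction.

\medskip\noindent\emph{Step 2: nearly closed loops.} We may now assume that all $\beta_n$ lie in a compact subset of $(0,\sqrt8)$. Fix $\delta>0$ so small that a solution with $|u|\le\delta$ on a left half line stays in the local unstable manifold of $0$ there, and so decays exponentially with uniform constants. Call the loop $I_k=[x_{2k+1},x_{2k-1}]$ \emph{large} if $\max_{I_k}|u_n|\ge\delta$. Call $u_n(x_{2k+1})-u_n(x_{2k-1})>0$ its \emph{drop}. We claim that there is an $\epsilon>0$, independent of $n$, such that every large loop with drop at most $\epsilon$ satisfies
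\begin{equation}\label{eq:loop}
\int_{I_k}u_n^2G(u_n)\,dx\ge\epsilon .
\end{equation}

If not, a limit of such loops gives a nonconstant solution of \eqref{eq:reduced} on an interval $[a,c]$, with $u(a)=u(c)$ and $\int_a^cu^2G(u)\le0$. Its critical points are nondegenerate, so they are exactly the minima $a,c$ and one maximum $b$ between them. At all three $y\ge0$. Lemma \ref{lem:laps}b) forces $y(b)=0$. So $u$ is even and $y$ is odd about $b$. On $(a,b)$ we have $u'>0$, so by \eqref{eq:ypp} the function $y$ has no local minimum there. Thus $y\ge0$ on $[a,b]$, and
\[
z:=u''+G(u)=yu'\ge0\quad\text{on }[a,c].
\]
Because $u'(a)=u'(c)=0$, we have $\int_a^c G(u)u'^2=\int_a^c zu'^2$. Using $2u=\sqrt2G(u)+u^2$, we obtain
\[
\int_a^cu^2G(u)=\int_a^c\big(zu^2+2uu'^2\big)=\int_a^c\Big(z\big(u^2+\sqrt2u'^2\big)+u^2u'^2\Big)>0 .
\]
This contradiction proves \eqref{eq:loop}.

\medskip\noindent\emph{Step 3: convergence.} Multiplying \eqref{eq:ode} by $u$ and integrating shows that every front satisfies
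\[
\cJ_\beta(u)=\tfrac{\sqrt2}4\int_{-\infty}^0u^2G(u)\,dx-\tfrac12\big(u'''(0)+\beta u'(0)\big).
\]
So $\int_{-\infty}^0 u_n^2G(u_n)$ is bounded above. By the monotonicity of the extrema, the large loops are $I_1,\dots,I_{N_n}$ for some $N_n\ge0$. The half line to their left and the interval $[x_1,0]$ contribute $O(1)$ to the integral. The sum of all drops is bounded, so only boundedly many loops have drop greater than $\epsilon$, and these also contribute $O(1)$. By \eqref{eq:loop}, $N_n$ is bounded.

Hence the $u_n$ decay exponentially, uniformly in $n$, and a subsequence converges in $\mathcal A$ to a front $u$ satisfying \eqref{eq:reduced}. We have $u'(0)\ge 0$, hence $u'(0)>0$. The negative critical points of $u$ are nondegenerate, so they are limits of critical points of $u_n$. At each of them $u\le2$, $u''=-G(u)\ne0$ and $y\ge0$. Finally $u'''=yu''\ne0$ there, since a front is not even about any point. This gives \eqref{eq:spiral}.
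\end{proof}

\subsection{Continuation to the fold}

\begin{lemma}\label{lem:local}
Let $u$ be a spiralling front at $\beta=\beta_0$ that is stable but not strictly stable. Then $u$ has no conjugate points. The fronts near $(\beta_0,u)$ form an analytic curve $(b(t),u_t)$ with $u_t'(0)=u'(0)+t$ and $b'(0)=0$, and the following hold.
\begin{enumerate}[a)]
\item The front $u_t$ is strictly stable if and only if $b'(t)>0$.
\item The function $\psi=\partial_tu_t|_{t=0}$ lies in $\ker L$, is independent of $u'$, and $\int_\R\psi u''\ne0$.
\item If $u$ minimizes $\cJ_{\beta_0}$ and $b$ is not constant, then $b'(t)>0$ for small $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting a multiple of $u'$ from a function in $H^2(\R)$ does not change $Q$, and lets us assume that the function vanishes at $0$. Since $F''(u(x))$ is even, $Q_-\ge0$ therefore implies $Q\ge0$. By Proposition \ref{prop:index} there are no conjugate points, and $Q$ is coercive on $X_0$.

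It follows that $\ker Q_-$ is spanned by one function $\psi$, with $\psi(0)=\psi''(0)=0$ and $\psi'(0)=1$. Its odd extension lies in $\ker L$. The function $W=u'\psi'-u''\psi$ has no zeros and $W(0)>0$. Hence
\begin{equation}\label{eq:melnikov}
-\int_\R\psi u''=2\int_{-\infty}^0u'\psi'=\int_{-\infty}^0W>0 .
\end{equation}

By the implicit function theorem, for $(t,\beta)$ near $(0,\beta_0)$ there is a unique $v(t,\beta)\in\mathcal A$ near $u$ that has slope $u'(0)+t$ at $0$ and is critical for $\cJ_\beta$ under variations in $X_0$. It depends analytically on $(t,\beta)$. Put $j(t,\beta)=\cJ_\beta(v(t,\beta))$. The nearby fronts correspond to the zeros of $j_t$, and they are strictly stable exactly when $j_{tt}>0$.

At $(0,\beta_0)$ we have $v_t=\psi$ and $j_{tt}=0$. Since $j_\beta=-\frac12\int_{-\infty}^0v'^2$, \eqref{eq:melnikov} gives $j_{t\beta}<0$ there. Therefore
\[
j_t(t,\beta)=e(t,\beta)\big(b(t)-\beta\big)
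\]
with $b$ and $e>0$ analytic. On the curve $\beta=b(t)$ we get $j_{tt}=e\,b'(t)$. This gives $b'(0)=0$, a) and b). In case c), $j(\cdot,\beta_0)$ has a minimum at $0$. So the first nonzero Taylor coefficient of $b-\beta_0$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
Let $c_0=\inf_{\mathcal A}\cJ_0$. Let $\mathcal K$ be the set of strictly stable spiralling fronts $(\beta,u)$ with $0<\beta<\sqrt8$ and $\cJ_\beta(u)\le c_0$. Along any curve of fronts,
\begin{equation}\label{eq:dJ}
d\cJ_\beta(u)=-\tfrac12\Big(\int_{-\infty}^0u'^2\Big)d\beta .
\end{equation}

We first show that $\mathcal K$ is not empty, starting from the standard minimization at $\beta=0$ (compare \cite{PT}). If $u\in\mathcal A$ first reaches $1$ at some $x_0<0$, then discarding $[x_0,0]$ and translating strictly lowers $\cJ_0$. For $u\le1$ we have $F(u)\ge u^2/4$, so $\cJ_0$ controls the $H^2$ norm. Hence minimizers exist, satisfy $u<1$ on $(-\infty,0)$, and form a weakly compact set. Choose a minimizer $u$ for which $u'(0)$ is largest. On $(-\infty,0)$,
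\[
(u'^2-uu'')''=u''^2+u^2(1-u)(2-u)\ge0,
\]
with equality only at isolated points. So $u'^2-uu''$ and its derivative $u'u''-uu'''$ are positive, and $u$ is spiralling.

If $u$ is strictly stable, the implicit function theorem continues it to small $\beta>0$. Otherwise apply Lemma \ref{lem:local}. There $b$ is not constant, since the $u_t$ with $t>0$ would then be minimizers with larger slope at $0$. So by a) and c) we again get strictly stable fronts for small $\beta>0$. They are spiralling by openness, and they belong to $\mathcal K$ by \eqref{eq:dJ}.

Let $\beta_*$ be the supremum of $\beta$ on $\mathcal K$. By Lemma \ref{lem:compact}, $\beta_*<\sqrt8$, and some sequence in $\mathcal K$ converges to a stable spiralling front $(\beta_*,u_*)$ with $\cJ_{\beta_*}(u_*)\le c_0$. No curve of strictly stable fronts can leave this point with $\beta$ increasing, because by openness and \eqref{eq:dJ} it would lie in $\mathcal K$. In particular $u_*$ is not strictly stable, and Lemma \ref{lem:local} applies.

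The approximating sequence gives $t_n\to0$ with $b'(t_n)>0$. Thus the analytic function $b'$ is not identically zero, and it has a constant sign on each side of $0$. By the previous paragraph it is negative on the right. So $t_n<0$ for large $n$, and $b'$ is positive on the left.
\end{proof}

\section{Pulses with a double conjugate point}\label{S:pulses}

We now lower the second well slightly. Consider \eqref{eq:ode} with
\[
F_\eta(u)=\tfrac14u^2\big((2-u)^2-\eta^2\big),
\]
where $\eta>0$ is small and $\beta$ is near $\beta_*$. The substitution $\varphi(x)=k^2u(kx)$ with $k^2=2/\beta$ gives the stationary form of \eqref{eq:SH} with
\begin{equation}\label{eq:params}
\nu=\frac6\beta,\qquad 1+\mu=\frac{8-2\eta^2}{\beta^2}.
\end{equation}
It preserves the multiplicities of conjugate points and the dimension of the kernel. We define $(\mu_*,\nu_*)$ by $(\beta,\eta)=(\beta_*,0)$. Then $\mu_*>0$ and $2\nu_*^2=9(1+\mu_*)$.

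Guided by Remark \ref{rem:profile}, let $U$ and $\Psi$ solve the equation and its linearization about $U$, with
\[
\mathbf U(0)=(2+\eta,\,0,\,0,\,2\sigma\eta),\qquad\boldsymbol\Psi(0)=(0,\,0,\,\eta,\,0).
\]
Here $\sigma$ is a small parameter. Then $H(\mathbf U)=0$ and $DH(\mathbf U)\boldsymbol\Psi=0$ at $x=0$, and hence for all $x$. The functions $U'$ and $\Psi$ both vanish at $0$ together with their first derivatives. They are independent, because $U''''(0)=-F_\eta'(2+\eta)\ne0$. Consequently:
\begin{equation}\label{eq:goal}
\text{if $U$ is a pulse and $\Psi$ decays at $-\infty$, then $E=\spn\{U',\Psi\}$ and $m(0)=2$.}
\end{equation}
Reflecting $U$ and $\Psi$ in $x=0$ amounts to replacing $\sigma$ by $-\sigma$.

\subsection{Leaving the plateau}

Let $\gamma=\alpha+i\kappa$ be the exponent for $\eta=0$, and put $c=i\bar\gamma^2/(2\im\gamma^2)$. Fix a small $r>0$. Let $w(x;\theta,\beta)$ be the solution \eqref{eq:tail} for $\eta=0$, with $u_+=2$ and $\zeta=re^{i\theta}$. For a large integer $n$, define real numbers $\eta>0$ and $T$ as continuous functions of $(\theta,\beta,\sigma)$ by
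\begin{equation}\label{eq:etaT}
\log\eta+\log c+\log(1+\sigma\gamma)+\gamma T=\log r+i(\theta+2\pi n).
\end{equation}
As $n\to\infty$, we have $T\to\infty$ and $\eta\to0$, uniformly for bounded $\theta$ and $(\beta,\sigma)$ near $(\beta_*,0)$.

\begin{lemma}\label{lem:exit}
If $r$ is small enough, then for large $n$ the solution $U$ exists on $[-T,0]$ and satisfies $F_\eta''(U)>\beta^2/4$ there. As $n\to\infty$, uniformly in $(\theta,\beta,\sigma)$,
\[
\mathbf U(-T)\to\mathbf w(0),\qquad\boldsymbol\Psi(-T)\to k_1\mathbf w_\theta(0)+k_2\mathbf w_x(0),
\]
where $k_1\ne0$ and $k_2$ are continuous real functions of $(\beta,\sigma)$.
\end{lemma}

\begin{proof}
The solutions of $v''''+\beta v''+2v=0$ with data $(1,0,0,2\sigma)$ and $(0,0,1,0)$ are
\[
v_1=\re\big[c(1+\sigma\gamma)e^{-\gamma x}+c(1-\sigma\gamma)e^{\gamma x}\big],\qquad
v_2=-\tfrac12\re\big[c\gamma^2(e^{-\gamma x}+e^{\gamma x})\big].
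\]
The flow of this linear equation is $O(e^{\alpha|x|})$. The functions $U-2$ and $\Psi$ satisfy it up to errors $O(|U-2|^2+|\Psi|^2+\eta^2)$. Variation of constants and a continuity argument therefore give
\[
U-2=\eta v_1+O(\eta^2e^{2\alpha|x|}),\qquad\Psi=\eta v_2+O(\eta^2e^{2\alpha|x|}),
\]
together with three derivatives, as long as $\eta e^{\alpha|x|}$ is below a fixed constant. By \eqref{eq:etaT}, $\eta e^{\alpha T}=O(r)$. So the estimates hold on $[-T,0]$, where $U-2=O(r)$. Since $F''(2)=2>\beta_*^2/4$, the first claim follows.

Put $\varrho=-\gamma^2/(2+2\sigma\gamma)$. For $0\le x\le T$ the estimates read
\begin{align*}
U(x-T)&=2+\re(re^{i\theta}e^{-\gamma x})+O(e^{-2\alpha x}+\eta),\\
\Psi(x-T)&=\re(\varrho\,re^{i\theta}e^{-\gamma x})+O(e^{-2\alpha x}+\eta).
\end{align*}
Write $\varrho=ik_1-\gamma k_2$ with $k_1,k_2$ real. Along any convergent sequence of parameters, the uniqueness in \eqref{eq:tail} identifies every subsequential limit of these two functions as $w$ and $k_1w_\theta+k_2w_x$. This gives uniform convergence. Finally $k_1\ne0$, because $\gamma/\varrho=-2(\gamma^{-1}+\sigma)$ is not real.
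\end{proof}

We use the lemma as follows. Let $\Delta(\,\cdot\,;\beta,\eta)$ be a smooth family of local first integrals, defined near some point $\mathbf w(0;\theta_0,\beta_*)$. Put
\begin{equation}\label{eq:g}
g(\theta,\beta)=\Delta(\mathbf w(0);\beta,0),\qquad g_n=\Delta(\mathbf U(-T);\beta,\eta),\qquad h_n=k_1^{-1}D\Delta(\mathbf U(-T);\beta,\eta)\boldsymbol\Psi(-T).
\end{equation}
Then $g_n$ and $h_n$ are continuous functions of $(\theta,\beta,\sigma)$. Since $D\Delta\,\mathbf w_x=0$,
\begin{equation}\label{eq:conv}
(g_n,h_n)\to(g,g_\theta)\quad\text{uniformly for $(\theta,\beta)$ near $(\theta_0,\beta_*)$ and $\sigma$ small.}
\end{equation}

\subsection{Matching with the degenerate front}

Translate $u_*$ so that $u_*=w(\cdot\,;\theta_*,\beta_*)$ for some $\theta_*$. Flowing a piece of the local unstable manifold of $0$ along $u_*$ for a fixed time gives a smooth family of surfaces $\mathcal M(\beta,\eta)\subset\{H=0\}$ near $\mathbf u_*(0)$. In a flow box, choose a local first integral $\Delta$, with $D\Delta$ independent of $DH$, such that $\mathcal M=\{H=\Delta=0\}$. Define $g,g_n,h_n$ by \eqref{eq:g}. If $g_n=h_n=0$, then $\mathbf U(-T)$ lies on $\mathcal M$ and $\boldsymbol\Psi(-T)$ is tangent to it. So in that case \emph{both $U$ and $\Psi$ decay at $-\infty$}.

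Each front $u_t$ of Proposition \ref{prop:fold} is a translate of $w(\cdot\,;\theta(t),b(t))$, where $\theta(t)$ is smooth and $\theta(0)=\theta_*$. Write
\[
(\theta,\beta)=(\theta(t),\,b(t)+s).
\]

\begin{lemma}\label{lem:box}
There are arbitrarily small rectangles $|t|\le t_0$, $|s|\le s_0$ such that $g$ has strictly opposite signs on the sides $s=\pm s_0$, and $g_\theta$ has strictly opposite signs on the sides $t=\pm t_0$. Moreover $g(\cdot,\beta_*)$ does not vanish identically near $\theta_*$.
\end{lemma}

\begin{proof}
Suppose $g_\beta(\theta_*,\beta_*)=0$. The vector $(\mathbf w_\beta(0),1)$ is then annihilated by the differentials of both $\Delta$ and $H$ in the variables $(\mathbf u,\beta)$. So it is tangent to the family $\mathcal M(\beta,0)$. Hence $w_\beta$ decays at $-\infty$ as well as at $+\infty$. But $Lw_\beta=-u_*''$, which gives $\int\psi_*u_*''=0$, contrary to Proposition \ref{prop:fold}. Thus $g_\beta\ne0$.

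Next, $\theta'(0)\ne0$. Otherwise, since $b'(0)=0$, the function $\psi_*$ would be a multiple of $u_*'$. Now $g=0$ on $s=0$, and differentiation gives $g_\theta\,\theta'(t)=-g_\beta\,b'(t)$ there. So $g_\theta$ changes sign with $t$ on $s=0$. Choose $t_0$ small and then $s_0$ small. Finally, $g(\theta(t),\beta_*)\ne0$ for small $t\ne0$, because $b(t)\ne\beta_*$.
\end{proof}

We will apply the Poincar\'e--Miranda theorem: a continuous map from a box in $\R^k$ to $\R^k$ has a zero if, for each $i$, its $i$th component has opposite signs on the $i$th pair of faces.

\begin{proof}[Proof of Theorem \ref{thm:main}a)]
Take $\sigma=0$, so that $U$ and $\Psi$ are even. By \eqref{eq:conv} and Lemma \ref{lem:box}, $(g_n,h_n)$ has a zero in each of the rectangles once $n$ is large. Shrinking the rectangles, we obtain a sequence of zeros with $n\to\infty$ and $(\theta,\beta,\eta)\to(\theta_*,\beta_*,0)$. At each of them $U$ is an even pulse, and $m(0)=2$ by \eqref{eq:goal}.

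We claim that, far enough along the sequence, there is no other conjugate point. Since $\mathbf U(-T)\in\mathcal M$, the translates $U(\cdot-T)$ converge to $u_*$ uniformly on $(-\infty,0]$. The front $u_*$ has no conjugate points, so its form $Q$ is coercive on $X_0$. The same is then true of $U(\cdot-T)$, and by Proposition \ref{prop:index} $U$ has no conjugate point in $(-\infty,-T]$.

Suppose $x_0\in(-T,0)$ were a conjugate point. Since $m(0)=2$, some nonzero $\psi\in E$ would vanish together with $\psi'$ at both $x_0$ and $0$. Then
\[
0=\int_{x_0}^0\psi L\psi=\int_{x_0}^0\Big[\big(\psi''+\tfrac\beta2\psi\big)^2+\big(F_\eta''(U)-\tfrac{\beta^2}4\big)\psi^2\Big]>0
\]
by Lemma \ref{lem:exit}, which is absurd. Finally $W=U'\Psi'-U''\Psi$ is even, so it has no positive zeros either. Thus $0$ is the only conjugate point, and Theorem \ref{thm:count} gives $\Mor(\mathcal L)=2$.
\end{proof}

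\subsection{Transverse pulses}

In the pulses just constructed $\Psi$ is even, so the kernel is two-dimensional. To avoid this, we use $\sigma$ to send the right half of $U$ along a different orbit.

\begin{lemma}\label{lem:transverse}
There are phases $\tilde\theta$ arbitrarily close to $\theta_*$ such that $\tilde w=w(\cdot\,;\tilde\theta,\beta_*)$ is even about a point $\tilde x$ with $\tilde w''(\tilde x)\ne0$, and every bounded solution of the linearization about $\tilde w$ is a multiple of $\tilde w'$.
\end{lemma}

\begin{proof}
See Appendix \ref{S:appendix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}b)]
For initial data near $\tilde{\mathbf w}(0)$ and parameters near $(\beta_*,0)$, let $\tilde\Delta$ be the value of $u'''$ at the critical point of $u$ near $\tilde x$. This is a smooth local first integral. Define $\tilde g$ and $\tilde g_n$ from it by \eqref{eq:g}. At $(\tilde\theta,\beta_*)$ we have $\tilde g=0$ and $\tilde g_\theta=\chi'''(\tilde x)$, where $\chi$ is the solution in $w_\theta+\R\tilde w'$ with $\chi'(\tilde x)=0$. If $\tilde g_\theta$ vanished, $\chi$ would be even about $\tilde x$ and hence bounded. So $\tilde g_\theta\ne0$.

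Multiply \eqref{eq:etaT} by $\bar\gamma$ and take imaginary parts. This eliminates $T$, and shows that $(\theta,\beta,\sigma)$ and $(\theta+d,\beta,-\sigma)$ give the same $\eta$, where
\[
d=d(\sigma,\beta)=\frac1\alpha\im\Big(\bar\gamma\log\frac{1-\sigma\gamma}{1+\sigma\gamma}\Big)=-\frac{4\sqrt2}3\kappa\sigma^3+O(\sigma^5).
\]
The second triple therefore describes the reflected pair $U(-x),\Psi(-x)$. The function $d(\cdot,\beta_*)$ is strictly monotone near $0$. Choosing $\tilde\theta$ close to $\theta_*$, we find a small $\sigma_*$ with $\theta_*+d(\sigma_*,\beta_*)=\tilde\theta$. Consider the system
\[
g_n(\theta,\beta,\sigma)=0,\qquad h_n(\theta,\beta,\sigma)=0,\qquad\tilde g_n(\theta+d,\beta,-\sigma)=0
\]
on the product of a rectangle from Lemma \ref{lem:box} with an interval $|\sigma-\sigma_*|\le\sigma_0$. The three functions converge uniformly to $g$, $g_\theta$ and $\tilde g(\theta+d,\beta)$. If $\sigma_0$ is small, and the rectangle is then taken small enough, the last of these has strictly opposite signs on the faces $\sigma=\sigma_*\pm\sigma_0$. The Poincar\'e--Miranda theorem, applied on shrinking boxes, gives a sequence of solutions with $n\to\infty$ and $(\theta,\beta,\sigma)\to(\theta_*,\beta_*,\sigma_*)$.

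By the first two equations, $U$ and $\Psi$ decay at $-\infty$. By the third, $U$ is even about some point. So $U$ is a symmetric pulse, and $m(0)=2$ by \eqref{eq:goal}.

Suppose that $\ker L$ were two-dimensional along a subsequence. Then $\spn\{U',\Psi\}=\ker L$ would be invariant under reflection about the center of $U$. Apply Lemma \ref{lem:exit} to the reflected pair. After translation, $U(-x)$ converges on compact sets to $\tilde w$, its center converges to $\tilde x$, and the reflected span converges to $\spn\{\tilde w',w_\theta\}$. This limit would be invariant under reflection about $\tilde x$, so $w_\theta$ would be bounded. That contradicts Lemma \ref{lem:transverse}. Hence $\ker L=\spn\{U'\}$ far enough along the sequence.
\end{proof}

\section{Future Directions}\label{S:future}

Theorems \ref{thm:count} and \ref{thm:main} show that the count of \cite{BJP} holds for every pulse with multiplicities, and is false in general without them. It remains to locate the set of parameters at which Hypothesis \ref{hyp} fails. Our argument does not give a numerical value for $\mu_*$.

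By \eqref{eq:params}, our examples satisfy $2\nu^2>9(1+\mu)$. When $2\nu^2<9(1+\mu)$, as for the parameters used in \cite{BJP}, the potential vanishes only at $0$. By Remark \ref{rem:profile}, a double conjugate point is then a triple zero of $\varphi$. We do not know whether double conjugate points occur in that region. We also do not know whether Theorem \ref{thm:generic} extends to all conjugate points, since its proof uses that $W$ has one sign to the left of the point in question.

\appendix
\section{Proof of Lemma \ref{lem:transverse}}\label{S:appendix}

Fix $(\beta,\eta)=(\beta_*,0)$. We use the usual spiralling argument at a Hamiltonian saddle-focus (compare \cite{Devaney}), allowing for a tangency of finite order.

Equation \eqref{eq:ode} is an analytic Hamiltonian system with two degrees of freedom. By Moser's theorem \cite{Moser,Russmann}, near the saddle-focus $0$ there are real analytic coordinates $(A,B)\in\C^2$ in which
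\[
A'=\Gamma(AB)A,\qquad B'=-\Gamma(AB)B,\qquad H=h(AB).
\]
Here $\Gamma$ and $h$ are real analytic, $\Gamma(0)=\gamma$ and $Dh(0)\ne0$. After multiplying $A$ and $B$ by constants, $u=\re(A+B)$ to first order. On $\{H=0\}$ we have $AB=z(K)$, where $z$ is a regular analytic curve with $z(0)=0$. The real parameter $K$ is conserved.

In $\{H=0\}$, take the incoming section $|B|=\epsilon$ with coordinates $(\phi_{in},K)$, $\phi_{in}=\arg B$, and the outgoing section $|A|=\epsilon$ with coordinates $(\phi_{out},K)$, $\phi_{out}=\arg A$. The circles $K=0$ are the traces of the local stable and unstable manifolds. For small $K\ne0$, the passage between the sections is given by
\begin{equation}\label{eq:passage}
\phi_{in}+\phi_{out}=\tau(K):=\arg z(K)+\frac{\im\Gamma(z(K))}{\re\Gamma(z(K))}\log\frac{\epsilon^2}{|z(K)|},\qquad\lim_{K\to0}K\tau'(K)=-\frac\kappa\alpha .
\end{equation}

The stable manifold of $2$, followed back along $u_*$, meets the outgoing section in a regular analytic arc $\mathcal C_{out}$ through a point with $K=0$. By the last claim of Lemma \ref{lem:box}, $K$ does not vanish identically on this arc, so it vanishes to finite order. Each half of $\mathcal C_{out}$ is therefore a graph $\phi_{out}=\phi_+(K)$ over a one-sided neighborhood of $0$, with $\phi_+$ bounded and $K\phi_+'(K)\to0$. In the same way, the unstable manifold of $2$, followed along $u_*(-x)$, meets the incoming section in an arc $\mathcal C_{in}$. Its halves are graphs $\phi_{in}=\phi_-(K)$ with the same two properties.

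For small $s>0$, the points $(s,0,\pm G(s),0)$ lie in $\{H=0\}$ and generate even solutions. To first order they have $A=B=s\bar\gamma/(2\alpha)$ and $A=B=is\bar\gamma/(2\kappa)$, respectively. So $K$ is nonzero and has opposite signs on the two families. Choose the family whose sign matches one half of $\mathcal C_{out}$. As $s\to0$, the angle at which its forward orbit reaches the outgoing section varies continuously and tends to infinity. Hence this orbit meets $\mathcal C_{out}$ for a sequence $s\to0$.

The resulting solutions are even, have $u''\ne0$ at the center, and tend to $2$ at both ends. After translation, their right halves converge to $u_*$. So they are translates of $w(\cdot\,;\tilde\theta,\beta_*)$ with $\tilde\theta\to\theta_*$. By symmetry, their left halves pass through $\mathcal C_{in}$. The passage map carries the relevant half of $\mathcal C_{in}$ to the graph $\phi_{out}=\tau(K)-\phi_-(K)$. By \eqref{eq:passage},
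\[
K(\tau'-\phi_-'-\phi_+')\to-\kappa/\alpha\ne0,
\]
so this graph is transverse to $\mathcal C_{out}$ for small $K$. The tangent planes to the stable and unstable manifolds of $2$ along $\tilde w$ therefore share only the direction of the flow. Equivalently, every bounded solution of the linearization is a multiple of $\tilde w'$. \qed

\end{document}
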